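\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sphere packing in dimension 24]{Sphere packing in dimension $24$\\
from one differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cohn, Kumar, Miller, Radchenko, and
Viazovska that no sphere packing in $\R^{24}$ is denser than the Leech
lattice and that no other periodic packing is as dense. The auxiliary
function for the linear programming bound is built from series solutions of a
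second-order differential equation. Its functional equations follow from the
symmetry of that equation, and its signs from one application of the maximum
principle. Neither closed formulas for the solutions nor machine calculations
are needed.
\end{abstract}

\maketitle

\section{Introduction}

A sphere packing in $\R^n$ is a family of balls of equal radius with disjoint
interiors, and its (upper) density is the proportion of space that it fills.
It is \emph{periodic} if its centers form finitely many cosets of a lattice.
We refer to \cite{SPLAG} for the history of the problem of maximizing the
density. In 2016 Viazovska \cite{V} solved this problem in $\R^8$, and Cohn,
Kumar, Miller, Radchenko, and Viazovska extended her method to $\R^{24}$. Our
purpose is to give a simpler proof of their result.

\begin{theorem}[\cite{CKMRV}] \label{thm:main}
Every sphere packing in $\R^{24}$ has density at most that of the Leech
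lattice packing. A periodic packing for which equality holds is the Leech
lattice packing, up to scaling and isometries.
\end{theorem}

The Leech lattice is an even unimodular lattice in $\R^{24}$ with no vectors
of squared length $2$, and by a theorem of Conway \cite{Co} it is the only
one up to isometry. It packs unit balls with one center per unit volume, so
its density is $\pi^{12}/12!$. As in \cite{CKMRV}, the matching upper bound
comes from linear programming. We write
$\widehat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}\,dx$, and we regard
a radial function as a function of $r=|x|$.

\begin{theorem}[{Cohn and Elkies \cite[Theorem~3.2]{CE}}] \label{thm:LP}
Suppose that a Schwartz function $f\colon\R^n\to\R$ satisfies
$f(0)=\widehat f(0)>0$, that $f(x)\le0$ whenever $|x|\ge2$, and that
$\widehat f\ge0$ everywhere. Then no sphere packing in $\R^n$ has density
greater than the volume of the unit ball.
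\end{theorem}

In \cite{CKMRV}, the function $f$ is an integral transform of two explicit
forms, a quasimodular form of weight $-8$ and a modular form of weight $-10$
for $\Gamma(2)$. The sign conditions reduce to three inequalities, which are
checked by computer. After Romik \cite{R} had removed the computer
calculations in dimension $8$, Lee \cite{L1} gave algebraic proofs of the
inequalities in both dimensions, and later a second proof of one of them
\cite{L2}. Lee's work is the closest to ours. He found that the two forms of
\cite{CKMRV} satisfy second-order differential equations, and he combined
these with further identities among Eisenstein series and theta functions to
prove that certain quotients are monotone and to find their limits.

We take Lee's differential equations, in a different normalization, as the
\emph{definition} of the two functions, so that there is nothing to verify
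about them. Two new arguments then make closed formulas unnecessary. First,
the error in the functional equation required by Viazovska's transform solves
the homogeneous equation and decays at both $0$ and $i\infty$, which forces
it to vanish (Lemma~\ref{lem:fe}). Second, one comparison by the maximum
principle replaces the three inequalities (Lemma~\ref{lem:ineq}). Theta
functions, the series $E_2$, and identities in rings of quasimodular forms do
not occur, and the constant that balances the two eigenfunctions is never
computed. From the theory of modular forms we use only the expansions
\eqref{eq:series} and the transformation laws \eqref{eq:laws} of $E_4$,
$E_6$, and $\eta$.

Section~\ref{sec:ode} solves the differential equation, and
Section~\ref{sec:eigen} turns its solutions into Fourier eigenfunctions by
Viazovska's contour argument. Section~\ref{sec:proof} deduces
Theorem~\ref{thm:main}, using the inequality proved in
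Appendix~\ref{app:ineq}.

\section{The differential equation} \label{sec:ode}

For $z$ in the upper half plane $\HH$, put
\[
v=-2\pi iz \qquad\text{and}\qquad q^\nu=e^{-\nu v}.
\]
\emph{Primes always denote $d/dv$.} By \emph{the axis} we mean the positive
imaginary axis, which we parametrize by $v>0$. With
$\sigma_k(n)=\sum_{d\mid n}d^k$, let
\begin{equation} \label{eq:series}
\begin{gathered}
E_4=1+240\sum_{n\ge1}\sigma_3(n)q^n,\qquad
E_6=1-504\sum_{n\ge1}\sigma_5(n)q^n,\\
\eta=q^{1/24}\prod_{n\ge1}(1-q^n).
\end{gathered}
\end{equation}
The function $\eta$ has no zeros in $\HH$, and $0<\eta<e^{-v/24}$ on the
axis. In the notation $(g|_kS)(z)=z^{-k}g(-1/z)$, the classical
transformation laws (see \cite{Z}) read
\begin{equation} \label{eq:laws}
E_4|_4S=E_4,\qquad E_6|_6S=E_6,\qquad \eta^2|_1S=-i\eta^2.
\end{equation}
We abbreviate $g|_{-10}S$ to $g|S$. This operation is an involution.

Define operators on holomorphic functions on $\HH$ by
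\[
Hy=y''-\tfrac{25}{16}E_4\,y
\qquad\text{and}\qquad
Lg=\eta^6H(\eta^{18}g).
\]
Because $6+18=24$, the operator $L$ commutes with $z\mapsto z+1$. The chain
rule gives $(y|_{-1}S)''=y''|_3S$ (Bol's identity), and hence
$H(y|_{-1}S)=(Hy)|_3S$. The constants contributed by $\eta^{6}$ and
$\eta^{18}$ under $S$ multiply to $(-i)^{12}=1$, so
\begin{equation} \label{eq:equiv}
L(g|S)=(Lg)|_6S.
\end{equation}

The right side of our equation will be a multiple of
\[
X=\frac{E_6'}{504}-\frac{E_4''}{240}=\sum_{n\ge2}nd_nq^n,
\]
where
\[
d_n=\sigma_5(n)-n\sigma_3(n)=\frac12\sum_{jk=n}(j-k)(j^4-k^4).
\]
Thus $d_1=0$ and $d_n>0$ for $n\ge2$. Set $R=-4\pi^2X|_6S$. Then
$R(it)=4\pi^2t^{-6}X(i/t)$, so
\begin{equation} \label{eq:Rpos}
R>0\quad\text{on the axis.}
\end{equation}
Differentiating \eqref{eq:laws} gives
\[
E_6'|_8S=E_6'+\frac{6E_6}{v}
\qquad\text{and}\qquad
E_4''|_8S=E_4''+\frac{10E_4'}{v}+\frac{20E_4}{v^2}.
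\]
Since $v^2=-4\pi^2z^2$, it follows that
\begin{equation} \label{eq:R}
\begin{split}
R&=v^2X+v\Big(\frac{E_6}{84}-\frac{E_4'}{24}\Big)-\frac{E_4}{12}\\
&=\frac{v-7}{84}+\sum_{n\ge1}\big(v(nv-6)d_n+4(nv-5)\sigma_3(n)\big)q^n.
\end{split}
\end{equation}

Let $\cO_\nu$ be the space of series $\sum_{j\ge0}c_jq^{\nu+j}$ that converge
throughout $\HH$, and let
\[
\cP=\cO_{-1}+v\,\cO_{-1}+v^2\cO_{-1}.
\]
The space $\cP$ is stable under $z\mapsto z\pm1$, and its elements are
$O(v^2e^v)$ as $v\to\infty$ on the axis.

\begin{lemma} \label{lem:solutions}
There are functions $\varphi\in\cO_1$, $\psi=q^{1/2}+\cdots\in\cO_{1/2}$, and
$\chi=q^{-2}+\cdots\in\cO_{-2}$ with the following properties.
\begin{enumerate}
\item $L\varphi=4\pi^2X$, and $\ker L=\C\psi+\C\chi$.
\item $\varphi$ and $\psi$ are positive on the axis.
\item $\varphi|S\in\cP+\C\psi+\C\chi$.
\item $\psi|S=\alpha\psi+\beta\chi$ for constants $\alpha,\beta$ with
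$\beta\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the method of Frobenius. To solve $Lg=k$ with $k\in\cO_{\nu+1}$ and
$g\in\cO_\nu$, write $\eta^{18}g=\sum y_nq^{n+3/4}$ and
$\eta^{-6}k=\sum k_nq^{n+3/4}$, where $n=\nu,\nu+1,\dots$\,. The equation
becomes
\begin{equation} \label{eq:rec}
\big(n-\tfrac12\big)(n+2)\,y_n=k_n+375\sum_{m=1}^{n-\nu}\sigma_3(m)\,y_{n-m}.
\end{equation}
Every formal solution converges. Indeed, fix $0<\rho<1$. For large $n$ we
have $|k_n|\rho^n\le1$ and
$(n-\frac12)(n+2)\ge1+375\sum_{m\ge1}\sigma_3(m)\rho^m$, and then
$|y_n|\rho^n\le\max\big(1,\max_{j<n}|y_j|\rho^j\big)$. Hence $|y_n|\rho^n$ is
bounded.

For $k=0$ and $\nu=1/2$ or $\nu=-2$, we can start the recursion with
$y_\nu=1$, and the factor on the left does not vanish again. This produces
$\psi$ and $\chi$, which span $\ker L$ because $L$ has order two. If $\nu$ is
an integer with $\nu\ge-1$, the factor never vanishes, so $L$ maps $\cO_\nu$
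onto $\cO_{\nu+1}$. Taking $\nu=1$ produces $\varphi$ and proves (1).

Negative powers of $\eta$ have nonnegative coefficients, and so does $X$. By
\eqref{eq:rec}, the same is true of the nonzero series $\varphi$ and $\psi$.
This proves (2), and also shows that $\psi\ge e^{-v/2}$ on the axis.

For $g\in\cO_{-1}$, the product rule gives
$L(v^jg)-v^jLg\in\sum_{0\le m<j}v^m\cO_0$. As $L\cO_{-1}=\cO_0$, induction on
$j$ shows that $L\cP$ contains $v^j\cO_0$ for $j=0,1,2$, and therefore
contains $R$. By \eqref{eq:equiv},
\begin{equation} \label{eq:LS}
L(\varphi|S)=-R \qquad\text{and}\qquad L(\psi|S)=0.
\end{equation}
This proves (3), and (4) apart from the claim $\beta\neq0$. For that claim,
note that $\psi|S\to0$ as $v\to0$ on the axis, whereas $\psi\ge e^{-v/2}$.
Thus the nonzero function $\psi|S$ is not a multiple of $\psi$.
\end{proof}

From now on $(g,\eps)$ denotes either $(\varphi,1)$ or $(\psi,-1)$, and
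$h=g|S$. In both cases $g(z+1)=\eps g(z)$. Writing $h_\pm(z)=h(z\pm1)$, we
have
\[
(h_\pm|S)(z)=(z\mp1)^{10}\,g\Big({\mp1}-\frac1{z\mp1}\Big),
\]
and hence
\begin{equation} \label{eq:swap}
h_\pm|S=\eps h_\mp,\qquad h|S=g.
\end{equation}

\begin{lemma} \label{lem:fe}
In both cases, $h_+-2h+h_-=2\eps g$.
\end{lemma}

\begin{proof}
Let $\delta=h_+-2h+h_--2\eps g$. We first check that $L\delta=0$. This is
clear when $g=\psi$. When $g=\varphi$, equations \eqref{eq:LS} and
\eqref{eq:R} show that $Lh$ is a quadratic polynomial in $z$ whose
coefficients have period $1$ and whose leading coefficient is $4\pi^2X$. Its
second difference is therefore $8\pi^2X=2Lg$, as required.

Taking a second difference annihilates the periodic function $\chi$, so
parts (3) and (4) of Lemma~\ref{lem:solutions} give $\delta\in\cP+\C\psi$.
Thus $\delta$ is an element of $\ker L$ that grows more slowly than $\chi$ on
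the axis, and so it is a multiple of $\psi$. However, $\delta|S=\eps\delta$
by \eqref{eq:swap}, while $\psi|S$ is not a multiple of $\psi$. Hence
$\delta=0$.
\end{proof}

We close this section with remarks that are not needed for the proof. The
Fourier transform in $\R^{24}$ dictates the weight $-10$, and hence the factor
$\eta^{18}$. This in turn forces the two roots of the quadratic in
\eqref{eq:rec} to have sum $-3/2$. The constant $25/16$ makes one root $1/2$,
as suits the eigenvalue $-1$, and the other is then $-2$, which matches the
minimal squared length $4$ of the Leech lattice. Up to powers of $\eta$, the
operator $L$ is the Kaneko--Zagier operator \cite{KZ} of weight $14$, and
$X/30$ is the extremal quasimodular form of weight $8$ and depth $2$ of Kaneko
and Koike \cite{KK}. The recursion gives
\[
\varphi=80\pi^2\big(q+86q^2+3750q^3+\cdots\big),\qquad
\psi=q^{1/2}+\tfrac{876}{7}q^{3/2}+\cdots,
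\]
and Lee's identities \cite{L1} amount to saying that these are constant
multiples of the forms called $\varphi$ and $\psi_S$ in \cite{CKMRV}. Modular
differential equations are also used in \cite{FGH} to describe families of
Fourier eigenfunctions, and in \cite{L3} to prove positivity of coefficients
for those families.

\section{The $+1$ and $-1$ eigenfunctions} \label{sec:eigen}

Lemma~\ref{lem:solutions} shows that
\begin{equation} \label{eq:infty}
h(z)=O\big(e^{4\pi\im z}\big)
\quad\text{as $\im z\to\infty$ with $\re z$ bounded.}
\end{equation}
In the sector $|\re z|\le\im z$ we have $\im(-1/z)\ge1/(2\im z)$. Since
$g=O(|q|^{1/2})$ as $q\to0$, it follows that
\begin{equation} \label{eq:zero}
h(z)=O\big(e^{-\pi/(2\im z)}\big)
\quad\text{as $z\to0$ in this sector.}
\end{equation}
For $r>2$ we may therefore integrate along the axis and define
\begin{align*}
a(r)&=\sin^2(\pi r^2/2)\int_0^\infty(\varphi|S)\,e^{-r^2v/2}\,dv,\\
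b(r)&=\sin^2(\pi r^2/2)\int_0^\infty(\psi|S)\,e^{-r^2v/2}\,dv.
\end{align*}

\begin{lemma} \label{lem:eigen}
The functions $a$ and $b$ extend to real-valued analytic functions on $\R$.
The extensions define radial Schwartz functions on $\R^{24}$ with
$\widehat a=a$, $\widehat b=-b$, and $b(0)=0$.
\end{lemma}

\begin{proof}
The argument is Viazovska's \cite{V}, with the two signs treated together as
in \cite[Section~2]{FGH}. Let $F$ be $a$ or $b$, according as $g$ is
$\varphi$ or $\psi$, and put $G_z=e^{\pi ir^2z}$. Expanding the sine in
exponentials gives, for $r>2$,
\[
\frac{2F}{\pi i}=\int_{-1}^{-1+i\infty}h_+G_z\,dz
+\int_{1}^{1+i\infty}h_-G_z\,dz-2\int_0^{i\infty}hG_z\,dz.
\]
By \eqref{eq:infty} and \eqref{eq:zero}, we can move the first two paths so
that they follow the unit circle to $i$ and then go up the axis. Above $i$,
Lemma~\ref{lem:fe} combines the three integrands, and we obtain
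\begin{equation} \label{eq:four}
\frac{2F}{\pi i}=\int_{-1}^{i}h_+G_z\,dz+\int_{1}^{i}h_-G_z\,dz
-2\int_0^{i}hG_z\,dz-2\eps\int_{i\infty}^{i}gG_z\,dz.
\end{equation}
The right side is holomorphic in $r$ for $\re(r^2)>-1$. It therefore extends
$F$ analytically to $\R$, and the extension is real because it is real for
$r>2$. Each Schwartz seminorm of the Gaussian $G_z$ on $\R^{24}$ is bounded
by a polynomial in $|z|$ and $1/\im z$. The coefficients of $G_z$ in
\eqref{eq:four} decay exponentially in $1/\im z$ at $-1$, $1$, and $0$, and
exponentially in $|z|$ at $i\infty$. Hence the four integrals converge in
Schwartz space, and we may take Fourier transforms under the integral signs.

In $\R^{24}$ we have $\widehat{G_z}=z^{-12}G_{-1/z}$. Substituting $-1/z$ for
$z$ shows that the Fourier transform of $\int_\gamma kG_z\,dz$ is
$\int_{S\gamma}(k|S)G_z\,dz$, where $S\gamma$ is the image of the path
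$\gamma$ under $z\mapsto-1/z$. By \eqref{eq:swap}, the Fourier transform thus
exchanges the first two terms of \eqref{eq:four}, exchanges the last two, and
multiplies each by $\eps$. So $\widehat F=\eps F$.

Finally, Lemma~\ref{lem:solutions}(4) gives
$\psi|S=\sum_{j=0}^2\beta_je^{jv}+O(e^{-v/2})$ on the axis, with constant
$\beta_j$. The integral defining $b$ is therefore
$\sum_{j=0}^2\beta_j/(r^2/2-j)$ plus a function analytic on $\R$. It has at
most a double pole at $r=0$, where $\sin^2(\pi r^2/2)$ vanishes to order
four. Hence $b(0)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

By parts (3) and (4) of Lemma~\ref{lem:solutions}, there is a constant $c$
for which $\chi$ cancels from $(\varphi-c\psi)|S$. It is real, being the
limit of $(\varphi|S)/(\psi|S)$ as $v\to\infty$ on the axis. Put
\[
f=a+cb,\qquad A=(\varphi+c\psi)|S,\qquad B=(\varphi-c\psi)|S.
\]
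By this choice and \eqref{eq:LS},
\begin{equation} \label{eq:B}
B\in\cP+\C\psi\qquad\text{and}\qquad LB=-R.
\end{equation}
Lemma~\ref{lem:eigen} shows that $\widehat f=a-cb$ and $f(0)=\widehat f(0)$.
For $r>2$,
\begin{align}
f(r)&=\sin^2(\pi r^2/2)\int_0^\infty A\,e^{-r^2v/2}\,dv, \label{eq:f}\\
\widehat f(r)&=\sin^2(\pi r^2/2)\int_0^\infty B\,e^{-r^2v/2}\,dv.
\label{eq:fhat}
\end{align}
Let
\[
\ell(v)=\frac{v-20/3}{126}\qquad\text{and}\qquad\ell_+=\max(\ell,0).
\]
Lemma~\ref{lem:ineq} states that $B-\ell_+e^v$ is nonnegative on the axis
and is $O(v^2)$ as $v\to\infty$. All the sign conditions follow from this.

First, $(\varphi|S)(it)=-t^{10}\varphi(i/t)<0$ and $B\ge0$, so
$A=2\,\varphi|S-B<0$ on the axis. By \eqref{eq:f} and continuity, $f(r)\le0$
for $r\ge2$, with strict inequality unless $r^2$ is an even integer.

Next we separate the growing part of $B$, much as in \cite{CKMRV}. With
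$\lambda=r^2/2-1$, equation \eqref{eq:fhat} becomes
\[
\widehat f(r)=\sin^2(\pi\lambda)\left(\frac{e^{-20\lambda/3}}{126\lambda^2}
+\int_0^\infty\big(B-\ell_+e^v\big)e^{-r^2v/2}\,dv\right).
\]
Both sides are analytic for $r>0$, the singularity at $\lambda=0$ being
removable, so this identity holds for all $r>0$. Its right side is
nonnegative, and hence $\widehat f\ge0$ everywhere. Since $f$ is not
identically zero, we also get $f(0)=\int\widehat f>0$. Theorem~\ref{thm:LP}
now bounds the density of every packing by $\pi^{12}/12!$.

For uniqueness we recall the argument of \cite[Section~8]{CE}. Consider a
periodic packing of unit balls with density $\pi^{12}/12!$. Its set $P$ of
centers consists of distinct cosets $x_1+\Lambda,\dots,x_N+\Lambda$ of a
lattice $\Lambda$ of covolume $N$, and we may assume $x_1=0$. Let $\Lambda^*$
be the dual lattice. Poisson summation and the signs of $f$ and $\widehat f$
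give
\[
Nf(0)\ge\sum_{j,k}\sum_{x\in\Lambda}f(x+x_j-x_k)
=\frac1N\sum_{\xi\in\Lambda^*}\widehat f(\xi)
\Big|\sum_je^{2\pi i\langle x_j,\xi\rangle}\Big|^2\ge N\widehat f(0).
\]
The two ends are equal, so $f$ vanishes at every nonzero difference of points
of $P$. All squared distances in $P$ are therefore even integers. As $0\in P$,
polarization shows that the group $M$ generated by $P$ has integral inner
products and even squared lengths. In particular
$\Lambda\subseteq M\subseteq\Lambda^*$, so $M$ is a lattice. Its Gram
determinant is a positive integer, so its covolume is at least $1$ and
$[M:\Lambda]\le N$. But $M$ contains the $N$ cosets that make up $P$. Thus
$P=M$ is an even unimodular lattice with no vectors of squared length $2$,
and by Conway's theorem it is the Leech lattice. \qed

\appendix
\section{The inequality for $B$} \label{app:ineq}

Throughout this appendix we work on the axis, where $B$ is real. We compare
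$\eta^{18}B$ with the positive part of its own leading term. As in
\cite{L1}, the product formula, in the form $\eta<e^{-v/24}$, lets us pass
between powers of $\eta$ and exponentials.

\begin{lemma} \label{lem:ineq}
We have $B=\ell e^v+O(v^2)$ as $v\to\infty$, and $B\ge\ell_+e^v$ for all
$v>0$.
\end{lemma}

\begin{proof}
Put $y=\eta^{18}B$ and $\Sigma=\sum_{n\ge1}\sigma_3(n)q^n$. By \eqref{eq:B},
\[
Hy=-\eta^{-6}R\qquad\text{and}\qquad
y=p(v)e^{v/4}+O\big(v^2e^{-3v/4}\big)\quad\text{as $v\to\infty$},
\]
where $p$ is a polynomial. This expansion comes from convergent $q$-series
and may be differentiated. Now
\begin{equation} \label{eq:Hp}
H\big(pe^{v/4}\big)=\big(p''+\tfrac12p'-\tfrac32p-375\,p\,\Sigma\big)e^{v/4},
\end{equation}
so comparing leading terms with \eqref{eq:R} gives
$p''+\frac12p'-\frac32p=-(v-7)/84$. The only polynomial solution is $p=\ell$,
which proves the first assertion.

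Let $u=y-\ell_+e^{v/4}$. We have just seen that $u\to0$ as $v\to\infty$, and
$u\to0$ as $v\to0$ by \eqref{eq:zero} and $0<\eta<1$. We claim that $Hu<0$
for $v\ne20/3$. For $v<20/3$ this follows from \eqref{eq:Rpos}. For $v>20/3$
we have $nv-6>0$ for all $n\ge1$, so \eqref{eq:R} gives
\[
R\ge\frac{v-7}{84}+4(v-5)\,\Sigma>\frac{v-7}{84}+375\,\ell\,\Sigma,
\]
because $4>375/126$ and $v-5>v-20/3>0$. Using $R>0$, $\eta^{-6}>e^{v/4}$, and
\eqref{eq:Hp}, we conclude that
\[
Hy<-Re^{v/4}<-\Big(\frac{v-7}{84}+375\,\ell\,\Sigma\Big)e^{v/4}
=H\big(\ell e^{v/4}\big),
\]
which proves the claim.

If $u$ were negative somewhere, it would attain a negative minimum. This
cannot happen at $v=20/3$, where $u'$ jumps downward. At a negative minimum
anywhere else, we would have $u''\ge0$ and $E_4u<0$, and hence $Hu>0$,
contrary to the claim. Thus $u\ge0$, and
\[
B=\eta^{-18}y\ge\eta^{-18}\ell_+e^{v/4}\ge\ell_+e^v. \qedhere
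\]
\end{proof}

\end{document}
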